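# Energy barriers between fuzzy spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy barriers of the three-matrix model with a Chern–Simons term and a mass $m$. For $m=0$ there are none: for every matrix size $N$, any configuration can be deformed into the single fuzzy sphere without exceeding its initial energy. For $m>0$, as long as stable spheres $X=aJ$ exist, the largest barrier is $\frac18a^4N^2\min\{1,\max\{\frac14,m^2/a^2\}\}$ to leading order at large $N$. We also find the leading barrier around any fixed number of concentric spheres of macroscopically different sizes, and show that it is attained by moving one D0-brane at a time. The lower bounds hold for all paths, with no symmetry assumption. In the plane-wave matrix model the barrier between the single membrane and any other vacuum is $(1+o(1))a^4N^2/8$.

## 1. Introduction

D0-branes in a Ramond–Ramond flux polarize into fuzzy spheres [1]. The same potential, with or without a mass term, describes branes on $S^3$ [2], a sector of the $\mathcal N=1^*$ theory [3], and the plane-wave and polarized IKKT matrix models [4, 5]. In each case there is a static solution for every partition of $N$, and one would like to know how much energy is needed to pass from one to another.

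Jatkar, Mandal, Wadia and Yogendran [6] studied this question through fluctuation spectra for $N\le5$. They found that, without a mass, the reducible solutions develop tachyons when the spheres are displaced. For $N=4$ they gave a barrier-free path from two equal spheres to one. They also observed that a mass lifts the flat directions and blocks the descent. Later work treats larger spheres [7–10], estimates the height of a particular path in the plane-wave model [11], and classifies the local minima at one value of the mass [12]. We know of no earlier lower bound that fixes the height of the barriers at large $N$.

Here we prove that the massless descent is possible from every configuration at every $N$, and we compute the barriers that replace it at nonzero mass. Section 2 sets up the model and states the results. In section 3 we reduce the problem to $SU(2)$ representations. Section 4 gives an explicit path that merges any collection of spheres, and settles the massless case. In section 5 we construct cheaper paths for the massive model, and in section 6 we prove that they are optimal to leading order. Section 7 compares our results with earlier work. An index formula used in section 6 is derived in the appendix.

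## 2. The model

The Lagrangian is $T_0(\frac12\mathrm{Tr}\,\dot X_i^2-V)$, with three Hermitian $N\times N$ matrices and

$$V=\mathrm{Tr}\Big(-\frac14[X_i,X_j]^2+\frac{i\kappa}{3}\epsilon_{ijk}X_i[X_j,X_k]+\frac{m^2}{2}X_iX_i\Big),\qquad \kappa>0,\ m\ge0. \tag{2.1}$$

We write $\langle X,Y\rangle=\mathrm{Tr}\,X_iY_i$. The Hilbert–Schmidt norm of a matrix or a triple is $|\cdot|$, and the operator norm is $\|\cdot\|$. In terms of $B_k=-i\epsilon_{kij}X_iX_j$,

$$V=\tfrac12|B|^2-\tfrac{2\kappa}3\langle X,B\rangle+\tfrac{m^2}2|X|^2 .$$

Under a rescaling,

$$\frac{d}{dt}V(tX)=2t\,\big|tB-\tfrac\kappa2X\big|^2+t\big(m^2-\tfrac{\kappa^2}2\big)|X|^2 .$$

So for $m^2\ge\kappa^2/2$ every configuration slides down to $X=0$ and there are no barriers. From now on $m^2<\kappa^2/2$, and we define

$$a=\tfrac12\big(\kappa+\sqrt{\kappa^2-2m^2}\big),\qquad \mu=m^2/a^2\in[0,2),\qquad \lambda=1-\mu .$$

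We measure $X$ in units of $a$ and energy in units of $T_0a^4$. Then $\kappa=1+\mu/2$ and

$$V=\tfrac12|F|^2-\lambda W,\qquad F=B-X,\qquad W=\tfrac12|X|^2-\tfrac13\langle X,B\rangle . \tag{2.2}$$

The Myers model has $\mu=0$, the polarized IKKT action has $\mu=2/3$, and the plane-wave model has $\mu=1$.

The solutions of $F=0$ are the $SU(2)$ representations, which we call vacua. We denote them $J_\pi$, where $\pi=(n_1,\dots,n_s)$ lists the dimensions of the irreducible blocks. A block of size $n$ is a sphere of radius $\frac12\sqrt{n^2-1}$, and

$$V(J_\pi)=-\lambda\sum_b w(n_b),\qquad w(n)=W(J_{(n)})=\frac{n(n^2-1)}{24}. \tag{2.3}$$

Since $U(N)$ is connected, equivalent representations are joined by paths of constant energy.

### 2.1 Barriers

For two configurations let

$$h(X,Y)=\inf_{\gamma}\max_t V(\gamma(t)),$$

where $\gamma$ runs over all continuous paths from $X$ to $Y$. The largest barrier in the model is

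$$D_N=\sup_{X,Y}\big[h(X,Y)-\max\{V(X),V(Y)\}\big].$$

This is the critical depth familiar from the theory of annealing [13]. We shall prove the following three statements.

**(A) The massless model.** *Let $\mu=0$ and let $N$ be arbitrary. Every configuration $X$ is joined to $J_{(N)}$ by a path on which $V\le V(X)$. Hence every nonempty set $\{V\le E\}$ is path connected, and $D_N=0$.*

**(B) The largest barrier.** *For fixed $0<\mu<2$, as $N\to\infty$,*

$$D_N=\frac{N^2}{8}\,\min\Big\{1,\ \max\Big\{\frac14,\ \mu\Big\}\Big\}+o(N^2). \tag{2.4}$$

**(C) Individual barriers.** *Fix $0<\mu<2$ and $s\ge1$. Let $\pi=(n_1,\dots,n_s)$ be partitions of $N$ with $n_b/N\to\nu_b$, where $\nu_1>\dots>\nu_s>0$. The barrier against reaching any other vacuum is*

$$\min_{\pi'\ne\pi}h(J_\pi,J_{\pi'})-V(J_\pi)=\frac{n_s^2}{8}+o(N^2). \tag{2.5}$$

*If $\mu<1$ and $s\ge2$, the barrier against reaching the single sphere is*

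$$h(J_\pi,J_{(N)})-V(J_\pi)=\frac{(1-\mu)\,n_s^2+\mu\,n_{s-1}^2}{8}+o(N^2). \tag{2.6}$$

The different regimes are collected in table 1.

**Table 1**

| Mass | $\lim D_N/N^2$ | Vacua that approach this value |
|---|---|---|
| $m=0$ | $0$ | no barriers |
| $0<m\le 4\kappa/9$ | $1/32$ | two spheres of sizes $(\frac12\pm\varepsilon)N$, $\varepsilon\to0$ |
| $4\kappa/9\le m<2\kappa/3$ | $\mu/8$ | two spheres of sizes $(1-\varepsilon)N$ and $\varepsilon N$, $\varepsilon\to0$ |
| $2\kappa/3\le m<\kappa/\sqrt2$ | $1/8$ | the single sphere |
| $m\ge\kappa/\sqrt2$ | $0$ | no barriers |

Removing the traces of the $X_i$ never raises $V$, so the results also hold for traceless matrices. They hold as well in the full nine- and ten-matrix models. There the extra matrices contribute non-negative terms of degree two and four, so scaling them to zero never raises the energy.

## 3. Local minima

### 3.1 A lower bound on the energy

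We need, for arbitrary $n\times n$ matrices, the inequality

$$W\le w(n)+\tfrac12|F|^2 . \tag{3.1}$$

This is the familiar assertion that the single sphere is the ground state at $\mu=0$. It serves here only as a tool, and we include a proof for completeness.

Take $X_3=\mathrm{diag}(x_1\ge\dots\ge x_n)$ and $Z=X_1+iX_2$. Then $B_1+iB_2=[X_3,Z]$ and $2B_3=[Z,Z^\dagger]$. Put

$$d_k=x_k-x_{k+1},\qquad f_k=\sum_{p\le k<q}\big(|Z_{pq}|^2-|Z_{qp}|^2\big),\qquad f_0=f_n=0 .$$

We have $2(B_3)_{kk}=f_k-f_{k-1}$ and $\langle X,B\rangle=3\,\mathrm{Tr}\,X_3B_3=\frac32\sum d_kf_k$. Since $(x_p-x_q)^2\ge\sum_{p\le k<q}d_k^2$, we also have $|[X_3,Z]|^2\ge\sum d_k^2|f_k|$. With $g_k=|f_k|$ this gives

$$\begin{aligned}\tfrac12|F|^2-W=\tfrac12|B|^2-\tfrac23\langle X,B\rangle&\ge\sum_k\big(\tfrac12d_k^2-d_k\big)g_k+\tfrac18\sum_k(g_k-g_{k-1})^2\\&\ge-\tfrac12\sum_k g_k+\tfrac18\sum_k(g_k-g_{k-1})^2 .\end{aligned}$$

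The last expression is a convex quadratic in $g$. It is stationary at $g_k=k(n-k)$, where it equals $-w(n)$. This proves (3.1).

Applying (3.1) to $X/4$ gives $\frac23\langle X,B\rangle\le\frac18|B|^2+64w(n)$. As $\kappa\le2$,

$$V\ge\tfrac14|B|^2+\tfrac\mu2|X|^2-128\,w(n). \tag{3.2}$$

In particular the sets $\{V\le E\}$ are compact when $\mu>0$.

### 3.2 Unstable directions

Next we vary a static solution in the direction of its own $F$. This is the argument of Phan [12], who treats $\mu=2/3$. We need it for all $0\le\mu<2$.

Define $(X\times Y)_k=-i\epsilon_{kij}[X_i,Y_j]$, so that $X\times X=2B$ and $\langle Z,X\times Y\rangle$ is totally symmetric. The gradient of $W$ is $-F$, and the static equation is

$$X\times F=\mu F .$$

The second derivative of $V$ in a direction $Y$ is

$$V''(Y)=\langle X\times Y-Y,\ X\times Y-\mu Y\rangle+\langle F,Y\times Y\rangle .$$

At a static solution, therefore, $V''(F)=\langle F,F\times F\rangle$. Cyclicity of the trace and the Jacobi identity give, for any $Y$,

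$$|X\times Y|^2+\big|[X_i,Y_i]\big|^2=\sum_{ij}\big|[X_i,Y_j]\big|^2+\langle B,Y\times Y\rangle .$$

Put $Y=F$ and $B=F+X$, and note that $[X_i,F_i]=0$ by the Jacobi identity. We obtain

$$V''(F)=-\sum_{ij}\big|[X_i,F_j]\big|^2+\mu(\mu-1)|F|^2\le-\mu\big(1-\tfrac\mu2\big)|F|^2 , \tag{3.3}$$

where the last step uses $|X\times F|^2\le2\sum_{ij}|[X_i,F_j]|^2$.

For $0<\mu<2$ it follows that every local minimum is a vacuum $J_\pi$.

For $\mu=0$, a static solution with $V''(F)\ge0$ has $[X_i,F_j]=0$. The $F_j$ are polynomials in the $X_i$, so they also commute with each other. Then $X+F=B$ has the same commutators as $X$, and hence satisfies the $SU(2)$ relations. Thus

$$X=J_\pi+c,\qquad [c_i,c_j]=[c_i,(J_\pi)_j]=0 . \tag{3.4}$$

These are the displaced spheres of [6].

Now let $0<\mu<2$ and let $X$ be any configuration. The set $\{V\le V(X)\}$ is compact and semialgebraic, so it has finitely many components, each closed and path connected [14]. A minimum of $V$ on the component containing $X$ is a local minimum of $V$, because the other components lie at a positive distance. Therefore *every $X$ is joined to some vacuum by a path on which $V\le V(X)$.*

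## 4. Merging of spheres

### 4.1 An explicit path

Consider the axially symmetric matrices $X(f)$, of the type used in [11, 15]:

$$X_3=\mathrm{diag}\Big(\frac{N-1}2,\frac{N-3}2,\dots,-\frac{N-1}2\Big),\qquad Z_{k,k+1}=\sqrt{f_k},$$

with $f_k\ge0$ and all other entries of $Z$ zero. Since $[X_3,Z]=Z$, we have $F_1=F_2=0$, while $F_3$ is an affine function of $f$. Moreover $W$ does not depend on $f$:

$$W=\tfrac12\Big(\mathrm{Tr}X_3^2+\sum f_k\Big)-\tfrac12\sum f_k=w(N).$$

The choice $f^*_k=k(N-k)$ gives $J_{(N)}$. Let $f^\pi$ be formed by concatenating the sequences $k(n_b-k)$, $1\le k\le n_b$. Then $X(f^\pi)=J_\pi+c$, where $c$ shifts each sphere along the third axis so that the spheres form a stack. For this configuration $F=-c$ and $W=\sum_b w(n_b)+\frac12|c|^2$. Hence

$$\tfrac12|c|^2=\Delta_\pi,\qquad \Delta_\pi\equiv w(N)-\sum_bw(n_b).$$

We first stack the spheres and then interpolate $f$ linearly. For $0\le t\le1$ the energies in these two stages are

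$$\begin{aligned}V(J_\pi+tc)&=V(J_\pi)+\mu t^2\Delta_\pi ,\\ V\big(X((1-t)f^\pi+tf^*)\big)&=V(J_{(N)})+(1-t)^2\Delta_\pi .\end{aligned} \tag{4.1}$$

The top of this path lies $\mu\Delta_\pi$ above $J_\pi$ and $\Delta_\pi$ above $J_{(N)}$.

As an example take $\pi=(2,2)$ and $\mu=0$, the case studied in [6]. Here $f$ runs from $(1,0,1)$ to $(3,4,3)$, and the energy is $-\frac52+2(1-t)^2$.

### 4.2 The massless cascade

We can now prove (A). In this subsection we write $V_\mu$ for the potential (2.2).

If $X$ has the form (3.4), its displacement can be scaled to zero at constant $V_0$. The path (4.1) then reaches $J_{(N)}$, and $V_0$ never increases on the way.

For any other $X$, either the gradient of $V_0$ is nonzero or $V_0''(F)<0$. So a short straight segment descends to some $X'$ with $V_0(X')<V_0(X)$.

We continue from $X'$ with the help of a small mass. By section 3.2 and (4.1), there is a path from $X'$ to $J_{(N)}$ on which $V_\mu\le V_\mu(X')+\mu w(N)$. Since

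$$V_\mu=V_0+\mu W=(1-\mu)V_0+\tfrac\mu2|F|^2,$$

on the same path

$$V_0\le\frac{V_0(X')+\mu W(X')+\mu w(N)}{1-\mu}.$$

For small enough $\mu$ the right side is below $V_0(X)$. This proves (A).

## 5. Effect of the mass term

At fixed $\mu>0$, stacking two large spheres costs an energy of order $N^3$. It is much cheaper to move single D0-branes. Applying (4.1) inside one block, and using $w(n+1)-w(n)=n(n+1)/8$, we get the two moves in table 2.

**Table 2**

| Move | Peak above the initial energy | Net change in energy |
|---|---|---|
| emission, $(n)\to(n-1,1)$ | $n(n-1)/8$ | $\lambda n(n-1)/8$ |
| absorption, $(n,1)\to(n+1)$ | $\mu n(n+1)/8$ | $-\lambda n(n+1)/8$ |

For $\mu\ge1$ emission does not raise the energy. Repeating it takes any vacuum to $X=0$, with no peak more than $N(N-1)/8$ above the start. Together with section 3.2, this gives

$$D_N\le \frac{N(N-1)}8,\qquad 1\le\mu<2 . \tag{5.1}$$

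For $\mu<1$, let a sphere of size $n'$ emit a D0-brane and let a sphere of size $n\ge n'$ absorb it. If $n'=1$ the emission is omitted. This transfer lowers the energy by $\lambda[n(n+1)-n'(n'-1)]/8$. Its higher peak is the second one, at height

$$d(n,n')=\frac{\lambda n'(n'-1)+\mu n(n+1)}8\le\frac{\lambda n'^2+\mu n^2+N}{8}. \tag{5.2}$$

Repeated transfers into the largest sphere take any vacuum to $J_{(N)}$. On the triangle $0\le n'\le n$, $n+n'\le N$, the convex function $\lambda n'^2+\mu n^2$ is largest at a vertex. Its values at the vertices are $0$, $\mu N^2$ and $N^2/4$. Therefore

$$D_N\le\frac{N^2}8\max\Big\{\frac14,\mu\Big\}+\frac N8,\qquad 0<\mu<1 . \tag{5.3}$$

The same moves give the upper bounds in (C). For (2.5), let the smallest sphere emit one D0-brane.

For (2.6), empty the smallest sphere into the next smallest. Each transfer lowers the energy by at least $\lambda(n_{s-1}^2-n_s^2)/8$, which is of order $N^2$, while $d$ changes by only $O(N)$. For large $N$ the first peak, $d(n_{s-1},n_s)$, is thus the highest. After $n_s$ transfers the energy has fallen by an amount of order $N^3$. By (5.3), the rest of the way to $J_{(N)}$ can be taken below the initial energy.

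## 6. Lower bounds on the barriers

To follow an arbitrary path we use the radius matrix

$$r=(X_iX_i)^{1/2},$$

whose eigenvalues measure the distances of the D0-branes from the origin. We shall show that, at the relevant energies, all but a bounded number of them stay near the original spheres. Each of the others costs a definite energy.

From $[X_i,X_j]=i\epsilon_{ijk}(X_k+F_k)$ and $\|X_j\|\le\|r\|$ we obtain

$$[X_i,r^2]=i\epsilon_{ijk}\{X_j,F_k\},\qquad \big|[X_i,r^2]\big|\le4\|r\|\,|F| . \tag{6.1}$$

All $O(\cdot)$ terms below are uniform over the matrices satisfying the stated hypotheses.

### 6.1 A single shell

Fix $0<\mu<2$, so that $|\lambda|<1$. Choose $\eta>0$ with

$$\eta\le\tfrac1{10},\qquad |\lambda|(1-\eta)^{-5}\le\tfrac12(1+|\lambda|). \tag{6.2}$$

Let $Y$ be a triple of $n\times n$ matrices and put $R=n/2$. Suppose that $|F|=O(n)$ and that the spectrum of $r$ lies in $[(1-\eta)R,(1+\eta)R]$. We claim that, for large $n$,

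$$V(Y)\ge-\lambda w(n)+c_1\big(|F|^2+|r-R|^2\big)-O(n),\qquad c_1=\frac{1-|\lambda|}{44}. \tag{6.3}$$

The proof uses a matrix form of the statement that the shell encloses the origin once. It is derived in the appendix:

$$\mathrm{Tr}\,r^{-1}+\mathrm{Tr}\big(r^{-3}Y_iF_i\big)=2+O(n^{-2}). \tag{6.4}$$

Start from $W=\frac16\mathrm{Tr}\,r^2-\frac13\langle Y,F\rangle$ and add $R^3/3$ times (6.4). Using $w(n)=R^3/3+O(n)$, we find

$$W-w(n)=\mathrm{Tr}\,\frac{(r-R)^2(r+2R)}{6r}+\frac13\mathrm{Tr}\Big[\Big(\frac{R^3}{r^3}-1\Big)Y_iF_i\Big]+O(n).$$

For a real function $g$ we have $|g(r)Y|=|g(r)r|$. On the spectrum of $r$,

$$\frac{r+2R}{3r}\ge1-\eta,\qquad \frac{|R^3-r^3|}{3r^2}\le\frac{|r-R|}{(1-\eta)^2}.$$

The Cauchy–Schwarz inequality now bounds $W$ from below, and (3.1) bounds it from above:

$$\frac{1-\eta}2|r-R|^2-\frac{|r-R|\,|F|}{(1-\eta)^2}-O(n)\le W-w(n)\le\frac12|F|^2 . \tag{6.5}$$

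Minimizing the left side over $|r-R|$ gives $|W-w(n)|\le\frac12(1-\eta)^{-5}|F|^2+O(n)$. By (2.2) and (6.2),

$$V(Y)+\lambda w(n)\ge\tfrac14(1-|\lambda|)|F|^2-O(n).$$

Comparing the two ends of (6.5), with $\eta\le\frac1{10}$, gives $|r-R|^2\le10|F|^2+O(n)$. These two estimates prove (6.3).

### 6.2 Separation of shells

Let $X$ satisfy $\|r\|\le N$ and $|F|=O(N)$. Suppose the eigenvalues $r_p$ of $r$ are divided into groups, with eigenvalues in different groups at least $\gamma N$ apart for a fixed $\gamma>0$. In an eigenbasis of $r$ write $X=Y+\xi$, where $Y=\oplus_bY_b$ is block diagonal with respect to the groups and $\xi$ is the off-diagonal part.

Between different groups $|r_p^2-r_q^2|\ge\gamma^2N^2$. By (6.1), $|[X_i,r^2]|=O(N^2)$. Hence

$$|\xi|=O(1).$$

Now $F(X)=F(Y)+(Y\times\xi-\xi)+B(\xi)$. The middle term is off-diagonal and the last has norm $O(1)$. So $|F(Y)|=O(N)$ and, writing $F^{\rm off}$ for the off-diagonal part of $F(X)$,

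$$|F(X)|^2=\sum_b|F(Y_b)|^2+|F^{\rm off}|^2+O(N). \tag{6.6}$$

In $W(Y+\xi)$ the term linear in $\xi$ vanishes, and the quadratic and cubic terms are $O(N)$. Thus

$$V(X)=\sum_bV(Y_b)+\tfrac12|F^{\rm off}|^2+O(N). \tag{6.7}$$

Finally, $r^2$ is block diagonal, so $r^2-Y_iY_i$ is the block-diagonal part of $\xi_i\xi_i$. This matrix is non-negative and has trace $O(1)$. Let $r'_p$ be the eigenvalues of $r(Y)$, matched in order with the $r_p$ within each block. Then $r'_p\le r_p$ and

$$\sum_p(r_p-r'_p)^2\le\sum_p(r_p^2-r_p'^2)=O(1). \tag{6.8}$$

### 6.3 Leaving a vacuum

Let $\pi$ be as in (C) and put $R_b=n_b/2$. Order the eigenvalues as $r_1\ge\dots\ge r_N$; they vary continuously along a path. Assign the first $n_1$ labels to class 1, the next $n_2$ to class 2, and so on. Set $\rho_p=R_b$ for $p$ in class $b$, and define

$$\Phi=|F|^2+\sum_p(r_p-\rho_p)^2 .$$

Fix $\delta>0$ so small that $\delta\le\nu_s^2/32$, that $\eta=5\delta/\nu_s$ satisfies (6.2), and that for large $N$ the numbers $R_1,\dots,R_s,0$ are more than $5\delta N$ apart.

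Give class $b$ the narrow window $I_b=(R_b-2\delta N,\,R_b+2\delta N)$. When proving (2.6), replace $I_s$ by the wide window $(-\infty,\,R_{s-1}-2\delta N)$. Consider the open region

$$\Omega=\{\Phi<MN^2,\ \text{and every }r_p\text{ lies in the window of its class}\}.$$

The constant $M$ will be chosen below, depending only on $\mu$ and $\nu_s$.

For large $N$, $\Omega$ contains $J_\pi$ but not the other end of the path. For (2.6) this holds because the radius of $J_{(N)}$ lies above $I_1$. For (2.5), suppose $J_{\pi'}\in\Omega$. The windows are disjoint, so class $b$ consists of whole spheres of $\pi'$, each of size greater than $n_b-4\delta N>n_b/2$. There is room for only one, and so $\pi'=\pi$.

Every path in question therefore contains a boundary point $X$ of $\Omega$. It remains to bound $V(X)$ from below.

**Shells and strays.** At most $M/\delta^2$ labels have $|r_p-\rho_p|\ge\delta N$. Each of the intervals $[R_b+\delta N,R_b+2\delta N]$ and $[R_b-2\delta N,R_b-\delta N]$ thus contains at most $M/\delta^2$ eigenvalues. Each therefore contains a gap in the spectrum of length $\gamma N$, where $\gamma=\delta/(1+M/\delta^2)$.

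The labels whose eigenvalues lie between the two gaps around $R_b$ form *shell* $b$. By the choice of windows they all belong to class $b$. We call the remaining labels *strays*. If $k_b$ of the strays belong to class $b$, then shell $b$ has size $n_b-k_b$. The total number of strays is $k=\sum_bk_b\le M/\delta^2$.

**The energy of each block.** Apply section 6.2, with blocks $Y_1,\dots,Y_s$ for the shells and one block $Y_0$ for the strays. By (6.8) and the choice of $\eta$, each shell satisfies the hypotheses of section 6.1. Since $w(n_b-k_b)=w(n_b)-\frac12k_bR_b^2+O(N)$, equations (6.3) and (6.8) give

$$V(Y_b)\ge-\lambda w(n_b)+\frac\lambda2k_bR_b^2+\frac{c_1}2\Big(|F(Y_b)|^2+\sum_{p\in\text{shell }b}(r_p-\rho_p)^2\Big)-O(N).$$

The block $Y_0$ has bounded size, so (3.2) and (6.8) give

$$V(Y_0)\ge\frac14|B(Y_0)|^2+\frac\mu2\sum_{\rm strays}r_p^2-O(1).$$

Inserting these bounds in (6.7), we obtain

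$$V(X)-V(J_\pi)\ge\sum_{\rm strays}e_p+\frac{c_1}2\Psi-O(N),\qquad e_p=\frac{\lambda\rho_p^2+\mu r_p^2}{2}, \tag{6.9}$$

where

$$\Psi=|F^{\rm off}|^2+2|B(Y_0)|^2+\sum_{b=1}^s|F(Y_b)|^2+\sum_{p\in\rm shells}(r_p-\rho_p)^2\ \ge0 .$$

The two terms in $e_p$ are the energy needed to remove a D0-brane from its sphere and the potential energy of that brane at radius $r_p$.

A stray in a narrow window has $e_p\ge\frac12\rho_p^2-2\delta N^2$. A stray in the wide window, which is used only when $\lambda>0$, has $e_p\ge\frac12\lambda R_s^2$. In both cases $e_p\ge c_0N^2$ for large $N$, with $c_0>0$ depending only on $\mu$ and $\nu_s$.

**The boundary $\Phi=MN^2$.** From (6.6) and $|F(Y_0)|^2\le2|B(Y_0)|^2+2|Y_0|^2$ we have $\Phi\le\Psi+3kN^2+O(N)$. So (6.9) implies

$$V(X)-V(J_\pi)\ge c_2\,\Phi-O(N),\qquad c_2=\min\{c_0/3,\ c_1/2\}.$$

The error term depends on $M$, but $c_2$ does not. We may therefore choose $M=1/c_2$. On this part of the boundary the excess energy is at least $N^2-O(N)$, which is more than either barrier in (C).

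**The rest of the boundary.** Here some $r_p$ is at an endpoint of its window, and that label is a stray. The other $e_p$ and $\Psi$ are non-negative and can be dropped from (6.9). The excess energy is then at least

$$\tfrac12R_b^2-2\delta N^2-O(N)\qquad\text{or}\qquad\tfrac12\big(\lambda R_s^2+\mu R_{s-1}^2\big)-2\delta N^2-O(N),$$

for a narrow window $I_b$ or for the wide window respectively.

For (2.5) all windows are narrow and $R_b\ge R_s$. For (2.6) the narrow windows have $b\le s-1$, so that $R_b^2\ge\lambda R_s^2+\mu R_{s-1}^2$. Letting $N\to\infty$ and then $\delta\to0$ gives lower bounds that match the upper bounds of section 5. This proves (C).

### 6.4 The largest barrier

For $\mu<1$, apply (2.6) to two spheres with $\nu_1=\nu\in(\frac12,1)$. The single sphere has lower energy, so

$$\liminf_{N\to\infty}\frac{8D_N}{N^2}\ge\lambda(1-\nu)^2+\mu\nu^2 .$$

The right side tends to $\frac14$ as $\nu\to\frac12$ and to $\mu$ as $\nu\to1$. This matches (5.3).

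For $\mu\ge1$ we have $V(J_{(N)})\ge V(0)$. Then (2.5) with $s=1$ gives $D_N\ge N^2/8-o(N^2)$, which matches (5.1). This proves (B).

## 7. Comparison with earlier work

### 7.1 The massless model

The tachyons of displaced spheres were found in [6], and in [16] for a sphere and a D0-brane. They were studied for larger spheres in [7, 8]. The decay of coincident spheres through monopole configurations was analysed in [9]. These works start from particular solutions, whereas (A) applies to every configuration. Equation (4.1) also replaces the two-parameter ansatz of [6] by a path whose energy is known in closed form for every partition.

### 7.2 The plane-wave model

The closest earlier result on barrier heights is due to Dasgupta, Sheikh-Jabbari and Van Raamsdonk [11]. They constructed an axially symmetric path from $(N)$ to $(N-1,1)$, in which the membrane extends a thin tube to its centre, and estimated the order of magnitude of its height. In our units that order is $N^2$. The role of this low pass in the M-theory limit is discussed in [17]. Our emission move is a version of their idea.

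One path gives only an upper bound. At $\mu=1$, (2.5) and (5.1) give

$$\frac{N^2}{8}-o(N^2)\le h(J_{(N)},J_{\pi'})\le\frac{N(N-1)}8\qquad\text{for all }\pi'\ne(N).$$

So no parametrically lower pass exists, and the leading coefficient is the same for every final vacuum.

### 7.3 The polarized IKKT model and metastability

Phan [12] proved that the local minima at $\mu=2/3$ are exactly the $SU(2)$ representations. Our results give the barriers between them. In that model $a=3\Omega_0/8$, where $\Omega_0$ is the deformation parameter, so the largest barrier in the bosonic action is $(1+o(1))(3\Omega_0/8)^4N^2/12$.

Accretion and mergers of fuzzy spheres in a three-matrix model were studied recently in [10], where direct transitions were found to become harder as the spheres grow. Statement (C) gives the classical barriers for transitions of this kind in the model (2.1).

## 8. Summary

Without a mass, the single fuzzy sphere can be reached from every configuration with no extra energy, for all $N$. With a mass in the range where stable spheres exist, barriers of order $N^2$ appear. Their leading heights are given by (2.4)–(2.6) and are attained by transferring single D0-branes.

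The limits $m\to0$ and $N\to\infty$ do not commute. Section 4 gives $D_N\le\mu w(N)$, which vanishes with $\mu$ at fixed $N$. At any fixed $0<\mu\le\frac14$, however, $D_N/N^2\to1/32$.

Several questions remain. We have not determined the crossover between these two limits, the subleading terms, or the individual barriers for spheres whose sizes differ by $o(N)$. Our lower bounds constrain all classical trajectories through energy conservation, but the paths that attain them are not solutions of the time-dependent equations. Transition rates, whether thermal or quantum, need a separate analysis.

## Appendix A. The degree of a shell

We derive (6.4) under the hypotheses of section 6.1. The integer behind it is the signature of

$$K=\sigma_i\otimes Y_i+\tfrac12 .$$

Signatures of this kind are the Bott index of [18] and the membrane index of [19]. What we need is a trace formula for the signature with error $O(n^{-2})$.

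Put $P=r^2+\frac14$ and $\mathcal F=\sigma_i\otimes F_i$. The Pauli algebra gives

$$K^2=P-\mathcal F .$$

Since $\|\mathcal F\|\le|\mathcal F|=\sqrt2\,|F|=O(n)$, both $P$ and $K^2$ are at least $n^2/8$ for large $n$. Let $G=(P+t^2)^{-1}$ and $G'=(K^2+t^2)^{-1}$. Both have norm $O((n^2+t^2)^{-1})$, and

$$\mathrm{Tr}\,\mathrm{sign}K=\frac2\pi\int_0^\infty\mathrm{Tr}\,KG'\,dt,\qquad G'=G+G\mathcal FG+G\mathcal FG'\mathcal FG .$$

The last term contributes at most $\|K\|\|G\|^2\|G'\||\mathcal F|^2=O(n^3)(n^2+t^2)^{-3}$ to the integrand. After the trace over spinor indices, the first two terms give

$$\mathrm{Tr}\,G+2\,\mathrm{Tr}\,GY_iGF_i=\mathrm{Tr}\,G+2\,\mathrm{Tr}\,G^2Y_iF_i-2\,\mathrm{Tr}\,G^2[Y_i,r^2]GF_i .$$

By (6.1), the commutator term is also $O(n^3)(n^2+t^2)^{-3}$. Both errors integrate to $O(n^{-2})$, so

$$\mathrm{Tr}\,\mathrm{sign}K=\mathrm{Tr}\,P^{-1/2}+\mathrm{Tr}\big(P^{-3/2}Y_iF_i\big)+O(n^{-2}).$$

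We have $|Y||F|=O(n^{5/2})$. Replacing $P$ by $r^2$ therefore changes the two traces by $O(n^{-2})$ and $O(n^{-5/2})$ respectively.

Finally, $\mathrm{Tr}\,r^{-1}$ lies between $2/(1+\eta)$ and $2/(1-\eta)$, while $\mathrm{Tr}(r^{-3}Y_iF_i)=O(n^{-1/2})$. The left side is an integer and $\eta\le\frac1{10}$, so for large $n$ it equals 2. This is (6.4).
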